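\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LWS}{\mathsf{LWS}}
\newcommand{\kLWS}{\mathsf{kD\;LWS}}
\newcommand{\twoLWS}{\mathsf{2D\;LWS}}
\newcommand{\PT}{\mathsf{2D\;LWS}^{\mathsf{PT}}}
\newcommand{\Static}{[\mathsf{Static}]}
\newcommand{\APSP}{\mathsf{APSP}}
\newcommand{\SETH}{\mathsf{SETH}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\OVH}{\mathsf{OVH}}
\newcommand{\MinIP}{\mathsf{Min\text{-}IP}}
\newcommand{\B}{\mathcal{B}}

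\title{Constant Slice Rank Suffices for Faster Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman, Turok, Yu, and Zhang [ITCS 2024] related the complexity of high-dimensional dynamic programming (DP) to the rank of its tensor of transition costs. They gave a polynomial speedup for constant tensor rank and, in two dimensions, for slice rank $1$, and they ruled one out at slice rank $3$ under the APSP conjecture. That conjecture has since been refuted, which reopens the question of how much slice rank a fast algorithm can tolerate.

We answer this question. For all constants $k$ and $r$ there is an $\eps>0$ such that, at slice rank $r$, the $k$-dimensional least weight subsequence problem has a Las Vegas algorithm with running time $O(n^{k+1-\eps})$, and the polygon triangulation recurrence has one with running time $O(n^{3-\eps})$. Under the Orthogonal Vectors hypothesis, neither speedup is possible for any efficiently computable slice rank that tends to infinity. The algorithms extend to real weights and to more permissive notions of rank, including partition rank. They also give polynomial speedups for minimum-area triangulation of a polygon in space and for minimum-weight $(h+1)$-clique in $h$-uniform hypergraphs.
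\end{abstract}

\section{Introduction}

A dynamic program spends nearly all of its time trying transitions. When the costs of those transitions have a short description, one can hope to skip most of them, and it is natural to ask which kinds of description make this possible.

As an example, take the recurrence for triangulating a polygon with $n$ vertices,
\[
T[i,j]=\min_{i<y<j}\Bigl\{T[i,y]+T[y,j]+w[i,j,y]\Bigr\},
\]
and suppose that each triangle pays for each of its sides at a rate set by the opposite vertex:
\begin{equation}\label{eq:example}
w[i,j,y]=a_i\cdot A[j,y]+b_j\cdot B[i,y]+c_y\cdot C[i,j].
\end{equation}
The input consists of $O(n^2)$ numbers, while the DP takes time $\Theta(n^3)$. If all rates equal $1$, the work amounts to $(\min,+)$ matrix multiplication, which was recently shown to take truly subcubic time~\cite{AV26}. With arbitrary rates, the cost is no longer a sum of three edge weights, and to our knowledge no truly subcubic algorithm was known. In this paper we give one. We do the same for any constant number of such terms, and for the analogous grid recurrences in every dimension.

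\subsection{Least Weight Subsequence Problems}

The least weight subsequence problem ($\LWS$) of Hirschberg and Larmore~\cite{HL87} is a common form of many one-dimensional DPs. K\"unnemann, Paturi, and Schneider~\cite{KPS17} studied it for cost matrices with succinct descriptions, such as low-rank matrices. Alman, Turok, Yu, and Zhang~\cite{ATYZ24} introduced the following two generalizations. For $j\in[n]^k$, let $j^{\ell\leftarrow y}$ denote $j$ with its $\ell$-th coordinate replaced by $y$.

\begin{definition}[$\kLWS$]
The input is a list of tensors $w_1,\ldots,w_k$ on $[n]^{k+1}$. The output is $T[n,\ldots,n]$, where $T[1,\ldots,1]=0$ and every other $j\in[n]^k$ has
\[
T[j]=\min_{1\le \ell\le k}\ \min_{1\le y<j_\ell}\Bigl\{T[j^{\ell\leftarrow y}]+w_\ell[j,y]\Bigr\}.
\]
\end{definition}

\begin{definition}[$\PT$]
The input is a tensor $w$ on $[n]^3$. The output is $T[1,n]$, where $T[i,j]=0$ for $j\le i+1$, and otherwise
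\[
T[i,j]=\min_{i<y<j}\Bigl\{T[i,y]+T[y,j]+w[i,j,y]\Bigr\}.
\]
\end{definition}

Direct evaluation takes time $O(n^{k+1})$ and $O(n^3)$, respectively.

\subsection{Generalizations of Matrix Rank}

Each notion of rank below is the least number of terms of a certain shape that sum to a given tensor on $[n]^D$, where $D\ge2$. We say that an array \emph{omits} $s$ if it does not depend on the $s$-th coordinate.

\paragraph{Tensor Rank and Slice Rank} For tensor rank, a term is a product of $D$ vectors, one per coordinate. For slice rank~\cite{Tao16}, a term is a vector indexed by one coordinate times an array that omits this coordinate. The tensor in \eqref{eq:example} has slice rank at most $3$.

\paragraph{Partition Rank and Cylinder Rank} For partition rank~\cite{Nas20}, a term is a product of two arrays indexed by complementary nonempty sets of coordinates. For what we call \emph{cylinder rank}, a term is a product $f_1f_2\cdots f_D$ in which $f_s$ omits $s$. When $D=3$, such a term looks like $A[j,y]\cdot B[i,y]\cdot C[i,j]$, and the notion is known as the Bhattacharya--Mesner rank~\cite{GF20}. Each shape is a special case of the next, so
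\[
\text{cylinder rank}\ \le\ \text{partition rank}\ \le\ \text{slice rank}\ \le\ \text{tensor rank}.
\]
As in~\cite{ATYZ24}, saying that an instance has rank $r$, in any of these senses, means that its tensors are given as sums of at most $r$ terms.

\subsection{Earlier Work}

The algorithms of~\cite{ATYZ24} give a polynomial speedup for $\kLWS$ of constant tensor rank and for $\twoLWS$ of slice rank~$1$.\footnote{We do not use the slice rank $1$ result. Its proof passes to one-dimensional problems, and this step appears to miss the case $w[i,j,y]=f(j,y)g(i)$. For $g\equiv1$, the update $\min_y\{T[i,y]+f(j,y)\}$ is a general $(\min,+)$ product. Our main theorem covers this case.} For $\PT$, that paper points to classical special cases, such as the rank-one weights of Hu and Shing~\cite{HS82}, and gives no algorithm for general constant tensor rank. On the hardness side, it rules out a polynomial speedup for $\twoLWS$ and $\PT$ at slice rank $3$ under the $\APSP$ conjecture, and for $\kLWS$ and $\PT$ at tensor rank $2^{O(\log^*n)}$ under $\SETH$.

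Both assumptions were refuted in 2026~\cite{AV26,Ope26}. Alman and Vassilevska Williams~\cite{AV26} obtained truly subcubic algorithms for $\APSP$ and Exact Triangle from a new way to compute selected entries of a thin matrix product. Soon afterwards, several groups found polynomially faster algorithms for unweighted hypercliques~\cite{Fis26,CIMY26,ALPPW26}. By a reduction from~\cite{ABDN18}, this gives faster algorithms for minimum-weight $p$-clique in $h$-uniform hypergraphs when $p>2h$~\cite{Fis26}.

Two obstacles separate these results from constant slice rank. First, the weighted algorithms concern \emph{sums} of edge weights. They scale and hash each summand as a function of one edge, or they move summands across an inequality, and neither operation applies directly to a product such as $c_y\cdot C[i,j]$. Second, one step of $\kLWS$ with constant slice rank contains minimum-weight $(k+1)$-clique in $k$-uniform hypergraphs, which lies outside the range $p>2h$.

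\subsection{Main Results and Proof Structure Overview}

\subsubsection{Constant Slice Rank}

Our main theorem gives a polynomial speedup for both recurrences at every constant slice rank.

\begin{theorem*}[Theorems~\ref{thm:klws} and~\ref{thm:pt}]
For all constants $k,r\ge1$ there is an $\eps>0$ such that Las Vegas algorithms solve $\kLWS$ with slice rank $r$ in expected time $O(n^{k+1-\eps})$ and $\PT$ with slice rank $r$ in expected time $O(n^{3-\eps})$. The same holds with cylinder rank in place of slice rank.
\end{theorem*}

The saving $\eps$ does not depend on the size of the weights, and the algorithms also run on a real RAM. The saving is extremely small, however, and we do not optimize it. For $\kLWS$ of constant \emph{tensor} rank, the deterministic algorithm of~\cite{ATYZ24} remains faster.

\subsubsection{Hardness of Super-Constant Slice Rank}

The requirement that $r$ be constant cannot be relaxed, assuming the Orthogonal Vectors hypothesis ($\OVH$). This hypothesis is not affected by the refutation of $\SETH$.

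\begin{theorem*}[Theorems~\ref{thm:klws-hard} and~\ref{thm:pt-hard}]
Assume $\OVH$, and let $r(n)\to\infty$ be computable in time $n^{o(1)}$. For every $k\ge1$ and $\eps>0$, at slice rank $r(n)$ there is no $O(n^{k+1-\eps})$ time algorithm for $\kLWS$ and no $O(n^{3-\eps})$ time algorithm for $\PT$.
\end{theorem*}

This direction is short. It combines gadgets from~\cite{ATYZ24} with a theorem of Saha, Xu, and Ye~\cite{SXY26}.

\subsubsection{Minimizing a Tensor of Low Rank}

Both algorithms cut the DP table into blocks and apply the following theorem to each interaction between blocks.

\begin{theorem*}[Theorem~\ref{thm:min}]
For all constants $h,r\ge1$ there is an $\eps>0$ such that, given a tensor $F$ on $[n]^{h+1}$ of cylinder rank $r$, the values $\min_yF(i,y)$ for all $i\in[n]^h$ can be computed in expected time $O(n^{h+1-\eps})$.
\end{theorem*}

A random sample of values of $y$ gives, for each $i$, a threshold that few entries $F(i,y)$ fall below. After subtracting the thresholds, it remains to list the negative entries of a tensor of low cylinder rank. We do this in two steps.

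The first step removes the numbers. Write $F=\langle u,v\rangle$, where $u$ collects the factors that omit a chosen coordinate. Along each line in that direction, $u$ is fixed and only $v$ varies. We express $u$ as a nonnegative combination of a constant number of vectors, each of which is built from sampled values of $v$. Testing $v$ against these vectors detects every negative entry and raises few false alarms. The new tests are determinants in which $u$ no longer appears, so they have one kind of factor fewer, and we can repeat the argument in the next direction. In the end we have a short list of products of $0/1$ arrays, whose supports cover the negative entries and little else.

The second step determines which short intervals of $y$ meet this cover. That is a question about selected entries of a thin product with $h$ factors. We answer it by induction on $h$. The inductive step writes each coordinatewise product of two of the factors as a sparse combination of vectors from a small dictionary.

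The sampling in the first step follows Clarkson~\cite{Cla87} and Haussler and Welzl~\cite{HW87}. For sums of weights, comparing against sampled indices is Fredman's trick~\cite{Fre76}, in the form used by Chan, Vassilevska Williams, and Xu~\cite{CVX22}. Our cover is related to semi-algebraic regularity lemmas~\cite{FPS16} and to Chan's algorithm for geometrically weighted $\APSP$~\cite{Cha10}; in both of those settings the data sits on single coordinates. The dictionary in the second step is the construction of~\cite{AV26}, run with different parameters and with vector-valued entries. Induction on the number of factors also appears in the hyperclique algorithms of~\cite{Fis26,ALPPW26}. We prove everything we need from these sources.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and notation. Section~\ref{sec:min} proves the minimization theorem. Sections~\ref{sec:klws} and~\ref{sec:pt} give the algorithms and lower bounds for $\kLWS$ and $\PT$, and Sections~\ref{sec:app1} and~\ref{sec:app2} give applications. Appendix~\ref{sec:dict} constructs the dictionary.

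\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\odot$ for the coordinatewise product of vectors. Dimensions and ranks are constants unless stated otherwise, and hidden constants may depend on them. Our randomized algorithms never err.

The arrays in a decomposition hold integers of absolute value $n^{O(1)}$, and we use a word RAM with $\Theta(\log n)$-bit words. All costs are finite; a forbidden set of transitions whose indicator has low rank can be given a large finite price. We only add, subtract, multiply, and compare weights. Every weight we form is a polynomial of bounded degree in entries of the input and of the DP table, so it fits in $O(1)$ words. The same algorithms accept real inputs on a real RAM.

\subsection{Orthogonal Vectors and $\MinIP$}

\begin{conjecture}[$\OVH$]
For each $\eps>0$ there is a $c$ such that no randomized $O(N^{2-\eps})$ time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{c\log N}$ contain an orthogonal pair, with one vector from each set.
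\end{conjecture}

In $\MinIP_{N,d}$ we are given two sets of $N$ vectors in $\Z^d$ with $O(\log N)$-bit entries, and we must find the least inner product between a vector of the first set and a vector of the second. The next theorem strengthens a result of Chen~\cite{Che20}. It is stated in~\cite{SXY26} for the maximum, and negating one set gives this form.

\begin{theorem}[\cite{SXY26}]\label{thm:sxy}
Assume $\OVH$, and let $d(N)\to\infty$ be computable in time $N^{o(1)}$. Then $\MinIP_{N,d(N)}$ has no $O(N^{2-\eps})$ time algorithm for any $\eps>0$.
\end{theorem}

\subsection{Forms and Cylinders}

\begin{definition}
Let $1\le m\le D$. An \emph{$m$-form of length $r$} on $[n]^D$ is a tensor given as
\[
F=\sum_{t=1}^r\prod_{s=1}^m f_{t,s},\qquad\text{where } f_{t,s}\text{ omits } s.
\]
An \emph{$m$-cylinder} is a subset of $[n]^D$ whose indicator is given as $\chi_1\cdots\chi_m$, where $\chi_s$ is a $0/1$ array that omits $s$.
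\end{definition}

Thus a tensor of cylinder rank $r$ is a $D$-form of length $r$, and $D$-cylinders are the cylinder intersections of communication complexity~\cite{BNS92}. Both kinds of object are stored in $O(n^{D-1})$ space. We write $\{F<0\}$ for the set of positions of negative entries of $F$.

The following facts are immediate from the definition, and each operation takes time $O(n^{D-1})$.
\begin{itemize}
\item The sum and the product of $m$-forms of lengths $r$ and $r'$ are $m$-forms of lengths $r+r'$ and $rr'$. Constants are $m$-forms of length $1$.
\item Substituting a fixed value for one coordinate of an $m$-form, and viewing the result again as a tensor on $[n]^D$, gives an $m$-form of the same length.
\item The intersection of two $m$-cylinders is an $m$-cylinder.
\end{itemize}

\section{Minimizing a Tensor of Low Cylinder Rank}\label{sec:min}

In this section we build a data structure for thin products, show how to cover the negative entries of a form by cylinders, and combine the two into the minimization theorem.

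\subsection{Thin Products with Many Factors}

Arithmetic in this subsection is modulo an integer $Q$ that fits in $O(1)$ words, and all algorithms are deterministic.

\begin{definition}
An \emph{$h$-fold thin product of size $(N,L)$} consists of arrays $X_1,\ldots,X_h\colon[N]^h\to\Z_Q^L$ such that $X_s$ omits $s$. Its \emph{entry} at $i\in[N]^h$ is
\[
P(i)=\sum_{l=1}^L\prod_{s=1}^hX_s(i)[l].
\]
\end{definition}

For $h=2$, this is the product of an $N\times L$ matrix and an $L\times N$ matrix. For that case,~\cite{AV26} shows that if $L\le N^{0.12}$ and $q>0$, then entries can be returned in time $O(L^q)$ after $O(N^2/L^\gamma)$ preprocessing, for some $\gamma>0$. We need any number of factors and an arbitrarily large exponent in place of $\gamma$, but we can afford much thinner products.

\begin{theorem}\label{thm:thin}
For all $h\ge1$, $K\ge1$ and $q>0$ there is an integer $C\ge K+1$ such that the following holds whenever $L\ge2$ and $N\ge L^C$. After a setup that takes time $N^{O(1)}$ and does not depend on the arrays, any $h$-fold thin product of size $(N,L)$ can be preprocessed in time $O(N^h/L^K)$, so that any entry can then be computed in time $O(L^q)$.
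\end{theorem}

Because $C\ge K+1$, the preprocessing bound also pays for writing down the $O(N^{h-1}L)$ input numbers. The proof uses the following lemma. We defer its proof to Appendix~\ref{sec:dict}, since it adapts the construction of~\cite{AV26}.

\begin{lemma}[Dictionary]\label{lem:dict}
For all $K\ge1$ and $q>0$ there is a $C$ such that the following holds whenever $L\ge2$ and $N\ge L^C$. In time $N^{O(1)}$ one can construct a set $\Omega$ of size $O(N^2/L^K)$, and subsets $\Omega(j,j')\subseteq\Omega$ of size $O(L^q)$ for $j,j'\in[N]$, with the following property. Given any vectors $A_1,\ldots,A_N,B_1,\ldots,B_N\in\Z_Q^L$, one can compute in time $O(N^2/L^K)$ vectors $G_\omega\in\Z_Q^L$ for $\omega\in\Omega$, and a table from which scalars $e_\omega(j,j')$ can be read in constant time, such that
\[
A_j\odot B_{j'}=\sum_{\omega\in\Omega(j,j')}e_\omega(j,j')\,G_\omega\qquad\text{for all } j,j'\in[N].
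\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We use induction on $h$. For $h=1$, the array $X_1$ is a single vector, and we add up its coordinates in time $O(L)\le O(N/L^K)$.

Let $h\ge2$. Let $C'$ be the constant for the parameters $(h-1,\,K+q,\,q/2)$, and put $g=L^{C'}$. We use Lemma~\ref{lem:dict} with parameters $(C',q/2)$, and we take $C$ to be at least $C'$ and at least the constant of that lemma.

Write $i=(z,j,j')$ with $z\in[N]^{h-2}$. The array $X_h$ omits $j'$ and the array $X_{h-1}$ omits $j$. So for each $z$ we may apply the lemma to $A_j=X_h(z,j,\cdot)$ and $B_{j'}=X_{h-1}(z,\cdot,j')$. This takes total time $O(N^h/g)\le O(N^h/L^K)$. It produces vectors $G_\omega(z)$ and scalars $e_\omega(z,j,j')$ for which
\begin{equation}\label{eq:query}
P(z,j,j')=\sum_{\omega\in\Omega(j,j')}e_\omega(z,j,j')\,P_\omega(z,j,j'),
\qquad
P_\omega(z,j,j'):=\sum_{l=1}^LG_\omega(z)[l]\prod_{s=1}^{h-2}X_s(z,j,j')[l].
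\end{equation}
The sets $\Omega(j,j')$ do not depend on $z$ or on the arrays. During the setup, for each $\omega$ we divide the pairs $(j,j')$ with $\omega\in\Omega(j,j')$ into groups of size $g$, the last of which may be smaller. We record the group and position of each such pair. Since $|\Omega|=O(N^2/g)$, the total number of groups is $O(N^2L^{q/2}/g)$.

Consider a group $\Gamma$ belonging to $\omega$, and regard $(j,j')\in\Gamma$ as a single coordinate. On $[N]^{h-2}\times\Gamma$, the function $P_\omega$ is an $(h-1)$-fold thin product: $X_s$ omits $z_s$ for $s\le h-2$, and $G_\omega$ omits the new coordinate. We cut this domain into $\lceil N/g\rceil^{h-2}$ cubes of side $g$, pad with zeros, and preprocess each cube by induction. All cubes share one setup. The total time is
\[
O\!\left(\frac{N^2L^{q/2}}{g}\cdot\Bigl(\frac Ng\Bigr)^{h-2}\cdot\frac{g^{h-1}}{L^{K+q}}\right)\le O\!\left(\frac{N^h}{L^K}\right).
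\]
To compute an entry, we evaluate \eqref{eq:query}. It has $O(L^{q/2})$ terms, and each takes time $O(L^{q/2})$.
\end{proof}

\subsection{Covering the Negative Entries}

The next lemma replaces an $m$-form by $(m-1)$-forms. Many new forms are created, but only a constant number of them are needed on any one line in direction $m$. We write a point of $[n]^D$ as $(\bar x,y)$, where $y$ is its $m$-th coordinate and $\bar x$ lists the others. The exponents in this subsection depend only on $D$ and $r$.

\begin{lemma}[Elimination]\label{lem:elim}
Let $2\le m\le D$, let $F$ be an $m$-form of length $r\ge2$ on $[n]^D$, and let $\rho\ge\max\{2,\log n\}$. A randomized algorithm running in time $n^{D-1}\rho^{O(1)}$ computes
\begin{itemize}
\item a set $\B$ of $\rho^{O(1)}$ labels, with an $(m-1)$-form $F_\beta$ of length $r!$ for each $\beta\in\B$, and
\item for each $\bar x$, a set $\B(\bar x)\subseteq\B$ of size at most $r$,
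\end{itemize}
such that the set
\[
U=\bigl\{(\bar x,y):F_\beta(\bar x,y)<0\text{ for some }\beta\in\B(\bar x)\bigr\}
\]
always contains $\{F<0\}$, and $\mathbb{E}\,|U\setminus\{F<0\}|\le n^D/\rho$.
\end{lemma}

\begin{proof}
Write $F(\bar x,y)=\langle u(\bar x),v(\bar x,y)\rangle$, where $u_t=f_{t,m}$ and $v_t=\prod_{s<m}f_{t,s}$ for $t\in[r]$. Introduce extra symbols $\mathsf e_1,\ldots,\mathsf e_r$, and let $v(\bar x,\mathsf e_t)$ be the $t$-th unit vector of $\R^r$. A \emph{label} is a tuple $\beta=(\sigma,y_1,\ldots,y_{r-1})$ with $\sigma\in\{\pm1\}$ and $y_1,\ldots,y_{r-1}\in[n]\cup\{\mathsf e_1,\ldots,\mathsf e_r\}$. Define $\gamma_\beta(\bar x)\in\R^r$ by
\[
\langle\gamma_\beta(\bar x),z\rangle=\sigma\det\bigl(v(\bar x,y_1),\ldots,v(\bar x,y_{r-1}),z\bigr)\qquad\text{for all }z\in\R^r,
\]
and let $F_\beta(\bar x,y)=\langle\gamma_\beta(\bar x),v(\bar x,y)\rangle$. Every entry of the determinant defining $F_\beta$ is an $(m-1)$-form of length $1$. Hence $F_\beta$ is an $(m-1)$-form of length $r!$, and it can be written down in time $O(n^{D-1})$.

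\textbf{Choosing the labels.} Draw a sample $R$ of
\[
p=\bigl\lceil 2r\rho\ln\bigl(4\rho(n+r)^{r-1}\bigr)\bigr\rceil=O(\rho^2)
\]
independent uniform elements of $[n]$. Let $\B$ consist of the labels all of whose $y_t$ lie in $R\cup\{\mathsf e_1,\ldots,\mathsf e_r\}$.

Fix $\bar x$, and abbreviate $u=u(\bar x)$, $v_y=v(\bar x,y)$ and $\gamma_\beta=\gamma_\beta(\bar x)$. Let $\mathcal C$ be the cone of all $z\in\R^r$ such that
\begin{itemize}
\item $\langle z,v_y\rangle\ge0$ for each $y\in R$ with $\langle u,v_y\rangle\ge0$, and
\item for each $t\in[r]$, $z_t\ge0$ if $u_t\ge0$, and $z_t\le0$ if $u_t<0$.
\end{itemize}
This polyhedral cone contains $u$, and it is pointed because it lies in an orthant. By the theorems of Minkowski and Carath\'eodory~\cite{Sch86}, $u$ is a nonnegative combination of at most $r$ linearly independent generators of extreme rays of $\mathcal C$. On each extreme ray, $r-1$ linearly independent constraints are tight, so the ray is generated by $\gamma_\beta$ for some $\beta\in\B$.

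There is therefore a set $\B(\bar x)\subseteq\B$ of size at most $r$ whose vectors $\gamma_\beta$ are linearly independent, lie in $\mathcal C$, and have $u$ as a nonnegative combination. (If $u=0$, the empty set will do.) We find one by trying all subsets of size at most $r$. Testing a subset takes $O(p)$ operations for membership in $\mathcal C$, and $O(1)$ determinant signs for the other two conditions. The time is thus $\rho^{O(1)}$ for each $\bar x$.

\textbf{No negative entry is lost.} If $\langle u,v_y\rangle<0$, then $\langle\gamma_\beta,v_y\rangle<0$ for some $\beta\in\B(\bar x)$, because $u$ is a nonnegative combination of these vectors. So $U\supseteq\{F<0\}$.

\textbf{Few other entries are added.} Keep $\bar x$ fixed. For each of the $2(n+r)^{r-1}$ possible labels $\beta$, let
\[
E_\beta=\{y\in[n]:\langle u,v_y\rangle\ge0>\langle\gamma_\beta,v_y\rangle\}.
\]
These sets do not depend on $R$. If $|E_\beta|>n/(2r\rho)$, then $R$ misses $E_\beta$ with probability at most $e^{-p/(2r\rho)}$. By a union bound, with probability at least $1-1/(2\rho)$ the sample meets every set $E_\beta$ that is this large.

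If $\beta\in\B(\bar x)$, then $\gamma_\beta\in\mathcal C$, which says that $R$ misses $E_\beta$. The part of $U\setminus\{F<0\}$ on the line through $\bar x$ is $\bigcup_{\beta\in\B(\bar x)}E_\beta$. Its expected size is therefore at most $r\cdot n/(2r\rho)+n/(2\rho)=n/\rho$. Summing over $\bar x$ completes the proof.
\end{proof}

The assumption $r\ge2$ is harmless, since we can add a zero term. Applying the lemma in every direction leaves only $0/1$ arrays.

\begin{lemma}[Cover]\label{lem:cover}
Let $1\le m\le D$, let $F$ be an $m$-form of length $r$ on $[n]^D$, and let $\rho\ge\max\{2,\log n\}$. A randomized algorithm running in time $n^{D-1}\rho^{O(1)}$ computes a list of $\rho^{O(1)}$ $m$-cylinders whose union $V$ always contains $\{F<0\}$ and satisfies $\mathbb{E}\,|V\setminus\{F<0\}|\le n^D/\rho$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all constants $r$ at once. A $1$-form omits coordinate $1$, so for $m=1$ the set $\{F<0\}$ is itself a $1$-cylinder.

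For $m\ge2$, apply Lemma~\ref{lem:elim} with parameter $2\rho$. Then, with fresh randomness, cover each set $\{F_\beta<0\}$ by $(m-1)$-cylinders, using parameter $2\rho|\B|$. Intersect each cylinder obtained for $\beta$ with $\{(\bar x,y):\beta\in\B(\bar x)\}$. The indicator of this set omits $m$, so the results are $m$-cylinders.

Their union contains $U$, and hence $\{F<0\}$. A point of the union outside $\{F<0\}$ either lies in $U\setminus\{F<0\}$, or lies in the cover of some $\{F_\beta<0\}$ but not in that set. Each of these two kinds contributes at most $n^D/(2\rho)$ points in expectation. The bounds on time and list size follow from $|\B|=\rho^{O(1)}$.
\end{proof}

\subsection{Listing and Minimizing}

We state the listing theorem for a system of inequalities. A single inequality suffices everywhere except in Section~\ref{sec:area}.

\begin{theorem}\label{thm:list}
For all constants $h,r,c\ge1$ and $\eta>0$ there is an $\eps>0$ with the following property. Given tensors $F_1,\ldots,F_c$ on $[n]^{h+1}$ of cylinder rank $r$, the set $Z=\bigcap_{a=1}^c\{F_a<0\}$ can be listed in expected time $O(n^{h+1-\eps}+|Z|\,n^\eta)$.
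\end{theorem}

\begin{proof}
Let $b=\lceil n^\alpha\rceil$ and $\rho=b^2$, where $\alpha>0$ is a small constant chosen below. We may assume that $n$ is large, so that $\rho\ge\log n$. Write points as $(i,y)\in[n]^h\times[n]$.

\textbf{Covering $Z$.} Apply Lemma~\ref{lem:elim} to each $F_a$, with $m=h+1$ and parameter $\rho$. This gives labels $\B_a$, sets $\B_a(i)$, and $h$-forms $F_{a,\beta}$. Use Lemma~\ref{lem:cover} with parameter $\rho|\B_a|$ to cover each $\{F_{a,\beta}<0\}$ by a union $V_{a,\beta}$ of $h$-cylinders. The set
\[
V_a=\{(i,y):(i,y)\in V_{a,\beta}\text{ for some }\beta\in\B_a(i)\}
\]
contains $\{F_a<0\}$, together with at most $2n^{h+1}/\rho$ other points in expectation. Hence $V=\bigcap_aV_a$ contains $Z$, and
\begin{equation}\label{eq:V}
\mathbb{E}\,|V|\le|Z|+2c\,n^{h+1}/b^2.
\end{equation}
Call a tuple $\theta=(\beta_1,\ldots,\beta_c)\in\B_1\times\cdots\times\B_c$ a \emph{type}, and let $V_\theta=\bigcap_aV_{a,\beta_a}$. Distributing the intersection writes $V_\theta$ as a union of $h$-cylinders. Let $\Theta(i)=\B_1(i)\times\cdots\times\B_c(i)$, a set of $O(1)$ types. Then $(i,y)\in V$ if and only if $(i,y)\in V_\theta$ for some $\theta\in\Theta(i)$.

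There is an integer $\kappa\ge1$, depending only on $h,r,c$, such that there are at most $b^\kappa$ types, each $V_\theta$ is a union of at most $b^\kappa$ cylinders, and all the work so far takes time $O(n^hb^\kappa)$.

\textbf{Finding the intervals that meet the cover.} Divide the range of $y$ into $\lceil n/b\rceil$ intervals of length at most $b$. For a type $\theta$ and an interval $J$, let
\[
P_{\theta,J}(i)=\sum_{y\in J}\ \sum_{\zeta}\ \prod_{s=1}^h\chi_{\zeta,s}(i,y),
\]
where $\zeta$ runs over the cylinders of $V_\theta$, and $\chi_{\zeta,1},\ldots,\chi_{\zeta,h}$ are the factors of $\zeta$. This number is nonzero exactly when $\{i\}\times J$ meets $V_\theta$. As a function of $i$, it is an $h$-fold thin product whose inner index $(y,\zeta)$ takes at most $L=b^{\kappa+1}$ values. It lies between $0$ and $L$, so we may compute it modulo $Q=L+1$.

Apply Theorem~\ref{thm:thin} with $K=1$, $q=1/(2\kappa+2)$ and $N=L^C$. Neither $\kappa$ nor $C$ depends on $\alpha$. We can therefore choose $\alpha\le\eta$ so small that $N\le n$ and the setup takes time $O(n)$. In particular $n^hb^\kappa\le n^{h+1}/b$.

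For each $\theta$ and $J$, cut $[n]^h$ into cubes of side $N$, pad with zeros, and preprocess $P_{\theta,J}$ on each cube. The total time is
\[
O\!\left(b^\kappa\cdot\frac nb\cdot\frac{n^h}{L}\right)=O\!\left(\frac{n^{h+1}}{b^2}\right).
\]
Then compute $P_{\theta,J}(i)$ for every $i$, every $J$, and every $\theta\in\Theta(i)$. These are $O(n^{h+1}/b)$ queries, and each takes time $O(L^q)=O(\sqrt b)$. We now know all pairs $(i,J)$ for which $\{i\}\times J$ meets $V$.

\textbf{Scanning.} There are at most $|V|$ such pairs. For each of them, we evaluate $F_1,\ldots,F_c$ on $\{i\}\times J$ in time $O(b)$ and report the points of $Z$. Since $Z\subseteq V$, the output is always correct. By \eqref{eq:V}, scanning takes expected time $O(b|Z|+n^{h+1}/b)$.

The total expected time is $O(n^{h+1}/\sqrt b+b|Z|)$, which proves the theorem with $\eps=\alpha/2$.
\end{proof}

\begin{theorem}\label{thm:min}
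For all constants $h,r\ge1$ there is an $\eps>0$ such that, given a tensor $F$ on $[n]^{h+1}$ of cylinder rank $r$, the values $\min_{y\in[n]}F(i,y)$ for all $i\in[n]^h$ can be computed in expected time $O(n^{h+1-\eps})$.
\end{theorem}

\begin{proof}
Draw $p=\lceil\sqrt n\,\rceil$ independent uniform values of $y$. Let $\vartheta(i)$ be the least value of $F(i,y)$ over this sample. Computing $\vartheta$ takes time $O(n^{h+1/2})$.

Fix $i$ and order the values of $y$ by $F(i,y)$, breaking ties arbitrarily. The $s$-th of them can have $F(i,y)<\vartheta(i)$ only if the sample misses the first $s$. So the expected number of such $y$ is at most
\[
\sum_{s=1}^n(1-s/n)^p\le\frac{n}{p+1}\le\sqrt n.
\]
Hence $Z=\{F-\vartheta<0\}$ has expected size at most $n^{h+1/2}$. The array $\vartheta$ omits the last coordinate, so $F-\vartheta$ has cylinder rank at most $r+1$. Theorem~\ref{thm:list} with $c=1$ and $\eta=1/4$ lists $Z$ in expected time $O(n^{h+1-\eps'}+n^{h+3/4})$ for some $\eps'>0$. For each $i$, we return the minimum of $\vartheta(i)$ and the values $F(i,y)$ with $(i,y)\in Z$.
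\end{proof}

\section{$k$-dimensional Least Weight Subsequence ($\kLWS$)}\label{sec:klws}

In this section we show that $\kLWS$ has a polynomial speedup at every constant slice rank, and that under $\OVH$ it has none at super-constant slice rank.

\subsection{Constant Slice Rank $\kLWS$}

\begin{theorem}\label{thm:klws}
For all constants $k,r\ge1$ there is an $\eps>0$ such that $\kLWS$ with cylinder rank $r$, and in particular with slice rank $r$, can be solved in expected time $O(n^{k+1-\eps})$.
\end{theorem}

\begin{proof}
We compute the whole table. Extending the arrays by zeros does not change the original entries of $T$, so assume $n=b^2$. Divide $[n]$ into $b$ intervals of length $b$. This divides the table into $b^k$ blocks, which we process in lexicographic order.

Consider a block $I_1\times\cdots\times I_k$. For each direction $\ell$ and each interval $Y$ before $I_\ell$, define
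\[
F(j,y)=T[j^{\ell\leftarrow y}]+w_\ell[j,y]\qquad\text{on }I_1\times\cdots\times I_k\times Y.
\]
The first summand is read from a finished block, and it omits coordinate $\ell$. So $F$ has cylinder rank at most $r+1$, and its decomposition can be written down in time $O(b^k)$. Theorem~\ref{thm:min} gives $\min_{y\in Y}F(j,y)$ for all $j$ in the block in expected time $O(b^{k+1-\eps'})$, for some $0<\eps'\le1$.

These minima account for every transition that enters the block from outside. The remaining transitions stay within the block, and we evaluate them directly, in lexicographic order, in time $O(b^{k+1})$. The total expected time is
\[
O\bigl(b^k\cdot(b\cdot b^{k+1-\eps'}+b^{k+1})\bigr)=O(n^{k+1-\eps'/2}).\qedhere
\]
\end{proof}

The same argument handles the static problem of~\cite{ATYZ24}. In $\Static\kLWS$ with width $N\le n$, we are given $T$ on the band of cells with coordinate sum in $[a,a+N)$. For each cell with coordinate sum in $[a+N,a+2N)$, we must find the best transition from the given band.

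\begin{corollary}
For all constants $k,r\ge1$ there is an $\eps>0$ such that $\Static\kLWS$ with cylinder rank $r$ can be solved in expected time $O(N^{2-\eps}n^{k-1})$.
\end{corollary}

\begin{proof}
Use blocks of side $N$, and treat $T$ as a sufficiently large number outside the given band. Only $O((n/N)^{k-1})$ blocks meet the second band. For each of them and each direction, the relevant values of $y$ lie in $O(1)$ intervals of length $N$. Each resulting call to Theorem~\ref{thm:min} takes expected time $O(N^{k+1-\eps})$.
\end{proof}

\subsection{Super-Constant Slice Rank $\kLWS$ is $\OV$-hard}

The reduction uses the gadget from the reduction of $k$-wise $\MinIP$ to $\LWS$ problems in~\cite{ATYZ24}. With slice rank, we can place an independent vector at every cell of the grid, so ordinary $\MinIP$ is enough.

\begin{theorem}\label{thm:klws-hard}
Assume $\OVH$, and let $r(n)\to\infty$ be computable in time $n^{o(1)}$. For every $k\ge1$ and $\eps>0$, there is no $O(n^{k+1-\eps})$ time algorithm for $\kLWS$ with slice rank $r(n)$.
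\end{theorem}

\begin{proof}
Suppose such an algorithm exists, with $\eps<1$. Given $N$, put $n=\lceil N^{1/k}\rceil$ and $d=\min\{r(2n),\lceil\log N\rceil\}$. As a function of $N$, this dimension satisfies the hypothesis of Theorem~\ref{thm:sxy}.

Take an instance of $\MinIP_{N,d}$. Repeating vectors if necessary, index its first set as $a_j$ for $j\in H=\{n+1,\ldots,2n\}^k$, and divide its second set into $\lceil N/n\rceil$ groups of $n$ vectors. Consider one group $b_1,\ldots,b_n$. Put $a_j=0$ for $j\in[2n]^k\setminus H$ and $b_y=0$ for $y>n$, and let
\[
w_\ell[j,y]=\langle a_j,b_y\rangle\qquad\text{for all }\ell\in[k].
\]
This is an instance of $\kLWS$ of side $2n$ and slice rank at most $d$.

The value $T[2n,\ldots,2n]$ is the least cost of a monotone path from $(1,\ldots,1)$. Every such path enters $H$ exactly once. The entering step costs $\langle a_j,b_y\rangle$ for some $j\in H$ and $y\le n$, and every other step costs $0$. Each pair $(j,y)$ arises in this way, from a path that steps from $j^{1\leftarrow y}$ to $j$. So $T[2n,\ldots,2n]$ is the least inner product for this group.

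Handling all groups takes time $O((N/n)\cdot n^{k+1-\eps})=O(N^{2-\eps/k})$, up to a logarithmic factor for error reduction. This contradicts Theorem~\ref{thm:sxy}.
\end{proof}

\section{Polygon Triangulation ($\PT$)}\label{sec:pt}

In this section we prove the same two statements for $\PT$.

\subsection{Constant Slice Rank Polygon Triangulation is Truly Subcubic}

We use a one-level version of Valiant's blocking for interval DP~\cite{Val75}.

\begin{theorem}\label{thm:pt}
For every constant $r\ge1$ there is an $\eps>0$ such that $\PT$ with cylinder rank $r$, and in particular with slice rank $r$, can be solved in expected time $O(n^{3-\eps})$.
\end{theorem}

\begin{proof}
Again assume $n=b^2$, and divide $[n]$ into intervals $I_1,\ldots,I_b$ of length $b$. We compute $T$ on the blocks $I_s\times I_t$ with $s\le t$, in increasing order of $t-s$. For each interval $Y$ strictly between $I_s$ and $I_t$, define
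\[
F(i,j,y)=T[i,y]+T[y,j]+w[i,j,y]\qquad\text{on }I_s\times I_t\times Y.
\]
The first two summands are read from finished blocks, and each omits a coordinate. So $F$ has cylinder rank at most $r+2$, and Theorem~\ref{thm:min} minimizes it over $y\in Y$ in expected time $O(b^{3-\eps'})$, for some $0<\eps'\le1$.

The remaining split points lie in $I_s\cup I_t$. We try them directly, going through the cells of the block in increasing order of $j-i$, in time $O(b^3)$. The total expected time is $O(b^3\cdot b^{3-\eps'}+b^2\cdot b^3)=O(n^{3-\eps'/2})$.
\end{proof}

\subsection{Super-Constant Slice Rank Polygon Triangulation is $\OV$-hard}

\begin{theorem}\label{thm:pt-hard}
Assume $\OVH$, and let $r(n)\to\infty$ be computable in time $n^{o(1)}$. For every $\eps>0$, there is no $O(n^{3-\eps})$ time algorithm for $\PT$ with slice rank $r(n)$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:klws-hard}, with $n=\lceil\sqrt N\,\rceil$ and $d=\min\{r(3n),\lceil\log N\rceil\}$. Divide $[3n]$ into consecutive intervals $I,Y,J$ of length $n$. Index the first set of vectors as $a_{ij}$ for $(i,j)\in I\times J$, and one group of the second set as $b_y$ for $y\in Y$. Set all other $a_{ij}$ and $b_y$ to $0$, and let $w[i,j,y]=\langle a_{ij},b_y\rangle$. This tensor has slice rank at most $d$.

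If $(i,j)\notin I\times J$, then no subinterval of $[i,j]$ has its endpoints in $I\times J$ either, so $T[i,j]=0$. If $(i,j)\in I\times J$, then splitting at $y$ costs $\langle a_{ij},b_y\rangle$ for $y\in Y$, costs $T[y,j]$ for $y\in I$, and costs $T[i,y]$ for $y\in J$. By induction on $j-i$, the entry $T[i,j]$ is the minimum of $\langle a_{i'j'},b_y\rangle$ over $i'\in I$, $j'\in J$ and $y\in Y$ with $i'\ge i$ and $j'\le j$.

So $T[1,3n]$ is the least inner product for the group. An $O(n^{3-\eps})$ time algorithm with $\eps<1$ would then solve $\MinIP_{N,d}$ in time $O(N^{2-\eps/2}\log N)$, contradicting Theorem~\ref{thm:sxy}.
\end{proof}

\section{Applications of $\kLWS$}\label{sec:app1}

\subsection{Airplane Refueling with Fuel Prices}

In the airplane refueling problem of~\cite{ATYZ24}, a plane crosses a $k$-dimensional grid of airports by flights parallel to the axes. That paper considers a quadratic cost in the length of a flight, and separately a landing fee.

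Suppose instead that $k\ge2$, that each airport has its own landing fee and its own fuel price, and that a flight from position $y$ to position $j_\ell$ along axis $\ell$ uses an amount of fuel given by an arbitrary table. Then
\[
w_\ell[j,y]=\mathrm{fee}[j]+\mathrm{price}[j^{\ell\leftarrow y}]\cdot\mathrm{fuel}_\ell[y,j_\ell].
\]
The fee omits $y$, the price omits $j_\ell$, and the fuel omits $j_s$ for any $s\ne\ell$. So $w_\ell$ has cylinder rank at most $2$, and Theorem~\ref{thm:klws} finds the cheapest route in expected time $O(n^{k+1-\eps})$.

\subsection{Weighted Hypercliques}

The routine that we apply to a single block also finds weighted hypercliques. The range recorded in~\cite{Fis26} for these problems is $p>2h$, and we obtain every $p>h$.

\begin{corollary}
For every $h\ge2$ there is an $\eps>0$ such that, for every constant $p>h$, minimum-weight and zero-weight $p$-clique in $h$-uniform hypergraphs with $n$ vertices and weighted hyperedges can be solved in expected time $O(n^{p-\eps})$.
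\end{corollary}

\begin{proof}
Give a large weight to each $h$-tuple that is not a hyperedge, including tuples with a repeated vertex. Enumerate the first $p-h-1$ vertices, and let $F$ be the total weight as a function of the other $h+1$ vertices. Each $h$-tuple omits one of these vertices, so $F$ has cylinder rank at most $h+1$. Apply Theorem~\ref{thm:min} to $F$ for the minimum weight, and to $F^2$ for weight zero.
\end{proof}

\section{Applications of $\PT$}\label{sec:app2}

\subsection{Sparse Matrix-Chain Multiplication}

Consider a chain of sparse matrices in which the subproduct between cut points $i$ and $j$ has a known or estimated number $s[i,j]$ of nonzero entries. If the nonzeros are evenly spread, the work for a multiplication is proportional to the product of the two counts, divided by the shared dimension. Adding the cost of writing the output gives
\[
w[i,j,y]=c_y\cdot s[i,y]\cdot s[y,j]+s[i,j]
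\]
for suitable weights $c_y$. This tensor has cylinder rank at most $2$ for every table $s$. So Theorem~\ref{thm:pt} finds the cost of the best multiplication order in truly subcubic expected time.

\subsection{Minimum-Area Triangulation in Space}\label{sec:area}

To fill a hole in a surface mesh, Barequet and Sharir~\cite{BS95} use a cubic-time DP to triangulate a closed polygon $p_1,\ldots,p_n\in\R^3$ with least total area. This is $\PT$ with $w=\sqrt H$, where
\[
H[i,j,y]=\tfrac14\,\bigl\|(p_j-p_i)\times(p_y-p_i)\bigr\|^2.
\]

\begin{corollary}
On a real RAM with square roots, this problem can be solved in expected time $O(n^{3-\eps})$ for some $\eps>0$.
\end{corollary}

\begin{proof}
We run the algorithm of Theorem~\ref{thm:pt}. Each minimization now concerns $S+\sqrt H$, where $S=T[i,y]+T[y,j]$. The proof of Theorem~\ref{thm:min} uses the rank only to evaluate single entries and to list the entries below the threshold $\vartheta$. Single entries still take constant time, and
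\[
S+\sqrt H<\vartheta\quad\Longleftrightarrow\quad S-\vartheta<0\ \text{ and }\ H-(S-\vartheta)^2<0.
\]
Since $H$ is a fixed polynomial in the coordinates of the three points, it has constant tensor rank. Both tensors on the right therefore have constant cylinder rank, and Theorem~\ref{thm:list} applies with $c=2$.
\end{proof}

\appendix

\section{Construction of the Dictionary}\label{sec:dict}

In this appendix we prove Lemma~\ref{lem:dict}. The construction is due to Alman and Vassilevska Williams~\cite{AV26}, who build on Coppersmith~\cite{Cop82} and on an identity of Sch\"onhage~\cite{Sch81}. We make two changes. We take a much higher tensor power, which makes the saving an arbitrary power of $L$. We also let one operand be vector-valued, which produces coordinatewise products instead of inner products.

\textbf{The identity.} Take variables $x_a,y_b$ for $a,b\in[3]$ and $u_{ab},v_{ab}$ for $a,b\in[2]$. Extend $u$ and $v$ to $[3]^2$ by
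\[
u_{a3}=0,\quad v_{3b}=0\quad(a,b\in[3]),\qquad
u_{3b}=-u_{1b}-u_{2b},\quad v_{a3}=-v_{a1}-v_{a2}\quad(a,b\in[2]).
\]
Then $\sum_au_{ab}=0$ for every $b$, and $\sum_bv_{ab}=0$ for every $a$. Let $\Lambda=[3]^2\cup\{0\}$, and define linear forms
\[
\phi_{ab}=x_a+u_{ab},\qquad\psi_{ab}=y_b+v_{ab},\qquad\phi_0=-(x_1+x_2+x_3),\qquad\psi_0=y_1+y_2+y_3.
\]
Expanding the ten products gives
\[
\sum_{\lambda\in\Lambda}\phi_\lambda\psi_\lambda=\sum_{a,b\in[2]}u_{ab}v_{ab}.
\]
Index the seven variables on each side by $\Xi=[3]\cup[2]^2$. Call the symbols in $[3]$ \emph{outer} and those in $[2]^2$ \emph{inner}. Write $\phi_\lambda(\xi)$ and $\psi_\lambda(\eta)$ for the coefficients of the variables indexed by $\xi,\eta\in\Xi$. We need two properties.
\begin{itemize}
\item[(I1)] The sum $\sum_{\lambda\in\Lambda}\phi_\lambda(\xi)\psi_\lambda(\eta)$ is $1$ if $\xi$ and $\eta$ are the same inner symbol, and $0$ otherwise.
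\item[(I2)] For outer $\xi$ and $\eta$, the product $\phi_{ab}(\xi)\psi_{ab}(\eta)$ is $1$ if $(\xi,\eta)=(a,b)$, and $0$ otherwise.
\end{itemize}

\textbf{Parameters.} Padding the vectors with zeros, and doubling $C$ at the end, we may assume $L=4^m$ with $m\ge1$. Identify $[L]$ with the strings of $m$ inner symbols. Choose a constant $0<\tau\le1$, and then an integer constant $\mu\ge11$, such that
\begin{equation}\label{eq:params}
\Bigl(\frac{9e}{\tau}\Bigr)^{\tau}\le4^q
\qquad\text{and}\qquad
\Bigl(\frac9{\mu-1}\Bigr)^{\tau}\le\frac1{80\cdot4^K}.
\end{equation}
Put
\[
t=\lceil\tau m\rceil,\qquad M=\mu m,\qquad H=\Bigl\lfloor\tbinom Mm^{1/2}\Bigr\rfloor,\qquad n_0=H\cdot3^{M-m}.
\]
Fix distinct $m$-element sets $S_{\alpha\alpha'}\subseteq[M]$ for $\alpha,\alpha'\in[H]$. We take $C$ large enough that $L^C\ge n_0$ and $L^C\ge M\cdot70^M\cdot L^{K+1}$, which is possible because $M=O(\log L)$.

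Divide the vectors $A_j$ into $\lceil N/n_0\rceil$ \emph{row blocks} of size $n_0$, and the vectors $B_{j'}$ into as many \emph{column blocks}, padding with zero vectors. Within a row block, write $j=(\alpha,\mathbf a)\in[H]\times[3]^{M-m}$. Within a column block, write $j'=(\alpha',\mathbf b)$ in the same way.

\textbf{Encoding the blocks.} Let $[S,\mathbf a,l]\in\Xi^M$ be the string that spells $l$ on the positions in $S$ and spells $\mathbf a$ on the other positions. Let $\mathbf 1_l$ be the $l$-th unit vector of $\Z_Q^L$. For a row block, define $\mathsf A\colon\Xi^M\to\Z_Q^L$, and for a column block, define $\mathsf B\colon\Xi^M\to\Z_Q$, by
\[
\mathsf A\bigl([S_{\alpha\alpha'},\mathbf a,l]\bigr)=A_{(\alpha,\mathbf a)}[l]\cdot\mathbf 1_l,
\qquad
\mathsf B\bigl([S_{\alpha\alpha'},\mathbf b,l]\bigr)=B_{(\alpha',\mathbf b)}[l]
\]
for all $\alpha,\alpha',\mathbf a,\mathbf b,l$. Both functions vanish on all other strings. For $\lambda\in\Lambda^M$, let
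\[
\widehat A(\lambda)=\sum_{\xi\in\Xi^M}\mathsf A(\xi)\prod_{p=1}^M\phi_{\lambda_p}(\xi_p),
\qquad
\widehat B(\lambda)=\sum_{\eta\in\Xi^M}\mathsf B(\eta)\prod_{p=1}^M\psi_{\lambda_p}(\eta_p).
\]
Computing these tables directly takes time $O(M\cdot70^M\cdot L)$ per block. By the choice of $C$, this is $O(N^2/L^K)$ over all blocks.

\textbf{Recovering a product.} Fix a row block, a column block, and indices $j=(\alpha,\mathbf a)$ and $j'=(\alpha',\mathbf b)$ in them. Let $S=S_{\alpha\alpha'}$. Let $\Sigma(j,j')$ be the set of $\lambda\in\Lambda^M$ that are arbitrary on $S$ and spell $(a_1,b_1),\ldots,(a_{M-m},b_{M-m})$ on the other positions. We claim that
\begin{equation}\label{eq:recover}
A_j\odot B_{j'}=\sum_{\lambda\in\Sigma(j,j')}\widehat B(\lambda)\,\widehat A(\lambda).
\end{equation}
On the right side, the coefficient of $\mathsf B(\eta)\mathsf A(\xi)$ is a product over positions. By (I1), it vanishes unless $\xi$ and $\eta$ spell the same inner string $l$ on $S$. Every string in the support of $\mathsf A$ or $\mathsf B$ has exactly $m$ inner symbols, so $\xi$ and $\eta$ must then be outer off $S$. By (I2), the coefficient is $1$ if they spell $\mathbf a$ and $\mathbf b$ there, and $0$ otherwise. The right side therefore equals $\sum_lA_j[l]B_{j'}[l]\mathbf 1_l$, as claimed.

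\textbf{Grouping the terms.} Given $\lambda\in\Sigma(j,j')$, read the positions of $S$ from left to right, and stop on seeing the $t$-th symbol different from $0$. If there are fewer than $t$ such symbols, call $\lambda$ a \emph{singleton}. Otherwise, replace the unread positions of $S$ by stars. The resulting pattern in $(\Lambda\cup\{*\})^M$ is a \emph{box}, and it stands for all strings obtained by filling in its stars.

The singletons and boxes partition $\Sigma(j,j')$. Each part is determined by the positions and values of at most $t$ nonzero symbols in $S$. By \eqref{eq:params}, the number of parts is at most
\begin{equation}\label{eq:parts}
\sum_{d=0}^t\binom md9^d\le\Bigl(\frac{9em}{t}\Bigr)^t\le\Bigl(\frac{9e}{\tau}\Bigr)^{\tau m+1}=O(L^q).
\end{equation}

Next we count the distinct boxes over all $j,j'$ in the two blocks. A box has exactly $m-t$ positions holding $0$ or $*$, and its zeros precede its stars. So there are at most $(m+1)\binom M{m-t}9^{M-m+t}$ boxes. We have
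\[
\binom M{m-t}\le\Bigl(\frac m{M-m}\Bigr)^t\binom Mm=(\mu-1)^{-t}\binom Mm
\qquad\text{and}\qquad
n_0^2\ge\frac14\binom Mm9^{M-m}.
\]
Together with \eqref{eq:params}, these bound the number of boxes by
\begin{equation}\label{eq:boxes}
4(m+1)\,n_0^2\Bigl(\frac9{\mu-1}\Bigr)^t\le\frac{4(m+1)\,n_0^2}{80^m\,L^K}.
\end{equation}

\textbf{The dictionary.} The set $\Omega$ has two kinds of elements.
\begin{itemize}
\item There is one element $\omega$ for each row block and each $\lambda\in\Lambda^M$. Its vector is $G_\omega=\widehat A(\lambda)$. Its scalar $e_\omega(j,j')$ is the value $\widehat B(\lambda)$ for the column block of $j'$.
\item There is one element $\omega$ for each row block, column block, and box. Its vector $G_\omega$ is the sum of $\widehat B(\lambda)\widehat A(\lambda)$ over the strings $\lambda$ in the box. Its scalar is $1$.
\end{itemize}
Let $\Omega(j,j')$ consist of the elements corresponding to the singletons and boxes of $\Sigma(j,j')$. Then \eqref{eq:recover} is the identity required by the lemma, and \eqref{eq:parts} gives $|\Omega(j,j')|=O(L^q)$.

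Vectors of the first kind were computed during the encoding. A box contains at most $10^m$ strings, so a vector of the second kind takes time $O(10^mL)=O(40^m)$. By \eqref{eq:boxes}, all such vectors for one pair of blocks take time $O(n_0^2/L^K)$, and there are $O(N^2/n_0^2)$ pairs of blocks. The total time is $O(N^2/L^K)$, and this also bounds $|\Omega|$.

Finally, the sets $\Omega$ and $\Omega(j,j')$, the strings in each box, and all table addresses depend only on $N$ and $L$. They can be prepared in time $N^{O(1)}$. This proves Lemma~\ref{lem:dict}.\qed

\end{document}
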